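\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[hidelinks]{hyperref}

\newcounter{para}[section]
\renewcommand{\thepara}{\thesection.\arabic{para}}
\newcommand{\newpar}{\par\medskip\noindent\refstepcounter{para}\textbf{\thepara.}\ }
\newenvironment{Theorem}{\textsc{Theorem.}}{\par\smallskip}
\newenvironment{Proposition}{\textsc{Proposition.}}{\par\smallskip}
\newenvironment{Lemma}{\textsc{Lemma.}}{\par\smallskip}
\newenvironment{Corollary}{\textsc{Corollary.}}{\par\smallskip}
\newenvironment{Definition}{\textsc{Definition.}}{\par\smallskip}
\newenvironment{Proof}{\par\noindent\textsc{Proof:}}{\hfill$\square$\par\medskip}

\newcommand{\cstar}{$\mathrm{C}^*$}
\newcommand{\cst}{\mathrm{C}^*}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbN}{\mathbb N}
\newcommand{\bbR}{\mathbb R}
\newcommand{\sfS}{\mathsf S}
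\newcommand{\sa}{\mathrm{sa}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Fin}{Fin}
\DeclareMathOperator{\id}{id}

\title{Pure states, nuclearity, and the Axiom of Choice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Blackadar and Farah showed that the representation theory of separable \cstar-algebras needs no Choice, and that a Russell set yields a concretely represented \cstar-algebra without pure states. We obtain such an algebra from an arbitrary failure of Choice. It is simple and unital and has a unique tracial state. Thus the existence of pure states, or of irreducible representations, is equivalent to the full Axiom of Choice. We also prove in ZF, with no separability assumption, that a \cstar-algebra has the completely positive approximation property if and only if it is nuclear and representable.
\end{abstract}

\maketitle

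This paper determines how much Choice is needed to take several basic theorems on \cstar-algebras beyond the separable case. Blackadar and Farah \cite{BF} proved in ZF that separable \cstar-algebras satisfy both Gelfand--Naimark theorems and have enough pure states. They also showed that if there is a Russell set, so that Choice fails for a countable family of pairs, then some unital \cstar-algebra of operators has no pure states.

Our main result weakens the hypothesis of this example as far as possible. If the Axiom of Choice fails in any way, then some reduced group \cstar-algebra is simple, has a unique tracial state, and has no pure states and no irreducible representations (Theorem~\ref{T.AC}). The equivalence can be localized to a single set $X$: the unital algebras generated by families indexed by $X\times\kappa$, for ordinals $\kappa$, all have pure states if and only if $X$ can be well-ordered (Theorem~\ref{T.local}). The example cannot in general be commutative, as the one in \cite{BF} is. It exists even in models where both Gelfand--Naimark theorems hold for all \cstar-algebras.

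In the positive direction, we prove in ZF that a \cstar-algebra has the completely positive approximation property (CPAP) exactly when it is nuclear and representable (Theorem~\ref{T.CPAP}). Whether nuclearity and CPAP are equivalent in ZF was left open in \cite[\S6.2]{BF}. They are equivalent for separable algebras, and their equivalence for all algebras is a form of the Hahn--Banach theorem (Corollary~\ref{C.HB}).

\tableofcontents

\section{\cstar-Algebras in ZF}

\newpar
We work in ZF and follow the conventions of \cite{BF,BFK}. In particular, Hilbert spaces and \cstar-algebras are $\sigma$-complete, which amounts to the convergence of all Cauchy nets. Unital algebras and irreducible representations are nonzero, and irreducibility refers to closed invariant subspaces. A \emph{pure state} is an extreme point of the state space $\sfS(A)$. A \cstar-algebra is \emph{representable} if it has a faithful representation on a Hilbert space.

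\newpar\label{facts}
We will use the following theorems of ZF.
\begin{enumerate}
\item[(i)] Normed spaces have completions, to which bounded maps extend. Closed subspaces of Hilbert spaces have orthogonal projections, and the Riesz representation theorem holds \cite[\S\S1--2]{BFK}. So the GNS construction, direct sums over arbitrary sets, and tensor products of Hilbert spaces are available.
\item[(ii)] Self-adjoint elements have continuous functional calculus, and $A_+=\{a^*a:a\in A\}$ is a closed cone \cite[\S2.3]{BF}. As usual, it follows that injective *-homomorphisms are isometric.
\item[(iii)] A \cstar-algebra $A$ is representable if and only if $\|a\|^2=\sup_{\varphi\in\sfS(A)}\varphi(a^*a)$ for all $a\in A$. Separable \cstar-algebras are representable, and the Gelfand transform of a separable commutative \cstar-algebra is an isomorphism. The Stone--Weierstrass theorem holds \cite[\S\S2.3, 3]{BF}.
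\item[(iv)] If $U$ and $C$ are disjoint nonempty convex sets in a separable real Banach space, with $U$ open, then some bounded linear functional $f$ satisfies $f(x)<\inf_Cf$ for all $x\in U$ \cite[\S2]{BF}.
\item[(v)] A $\Pi^1_2$ sentence provable in ZFC is provable in ZF. This follows from Shoenfield's theorem; see \cite[\S5.8]{BF}.
\end{enumerate}

\newpar\label{RN}
Let $\varphi$ be a state on a unital $A$, with GNS triple $(\pi,\cK,\zeta)$. Let $f$ be a hermitian functional with $-\varphi\leq f\leq\varphi$. The Riesz theorem gives a unique self-adjoint contraction $b\in\pi(A)'$ such that
\[
\langle b\pi(c)\zeta,\pi(d)\zeta\rangle=f(d^*c)\qquad(c,d\in A).
\]
Every self-adjoint contraction in $\pi(A)'$ arises in this way. Hence $\varphi$ is pure if and only if $\pi(A)'=\bbC1$.

This condition is equivalent to irreducibility. The projection onto a closed invariant subspace lies in $\pi(A)'$. Conversely, if $b\in\pi(A)'$ is self-adjoint and not scalar, there are continuous $g,h$ with $g(b)\neq0\neq h(b)$ and $g(b)h(b)=0$. Then $\ker g(b)$ is a nontrivial closed invariant subspace. So in ZF a unital \cstar-algebra has a pure state if and only if it has an irreducible representation.

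\newpar\label{choice}
We write AC for the Axiom of Choice, BPI for the Boolean Prime Ideal theorem, and HB for the Hahn--Banach theorem. The following classical results are also theorems of ZF.
\begin{enumerate}
\item[(i)] For every set $Y$ there is an ordinal that does not inject into $Y$ (Hartogs).
\item[(ii)] If every linearly ordered set can be well-ordered, then AC holds (H.~Rubin; see \cite[Theorem~9.1]{Jech}).
\item[(iii)] HB holds if and only if every nontrivial Boolean algebra carries a finitely additive probability measure \cite{Lux}.
\item[(iv)] BPI holds if and only if $\{0,1\}^I$ is compact for every set $I$ \cite{Myc}. BPI implies HB, the Banach--Alaoglu theorem, and Choice for families of finite sets (see \cite{Sch}).
\end{enumerate}

\section{Coxeter Group Prerequisites}

\newpar\label{D.W}
\begin{Definition}
Let $X$ be a nonempty set and $\kappa$ an infinite ordinal. The \emph{rows} of $X\times\kappa$ are the sets $\{x\}\times\kappa$, the \emph{columns} are the sets $X\times\{\alpha\}$, and a \emph{line} is a row or a column. Two points are \emph{skew} if they differ in both coordinates. Let $W=W(X,\kappa)$ be the group with generating set $X\times\kappa$ and relations
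\[
v^2=1\ \text{ for all }v,\qquad vw=wv\ \text{ for skew }v,w.
\]
\end{Definition}

A set of pairwise skew points is the graph of a partial injection from $X$ to $\kappa$. A maximal one meets every row or every column, so it compares the cardinalities of $X$ and $\kappa$. We will see that a pure state does nearly the same.

\newpar\label{Tits}
The group $W$ is a right-angled Coxeter group. A word in the generators is \emph{reduced} if no shorter word represents the same element. Tits's solution of the word problem \cite[Theorem~3.4.2]{Davis} takes the following form.
\begin{enumerate}
\item[(W1)] A word fails to be reduced if and only if it has a segment $vyv$, where $v$ is a letter and $y$ is a possibly empty word whose letters are all skew to $v$.
\item[(W2)] Any two reduced words for the same element are related by a sequence of interchanges of adjacent skew letters.
\end{enumerate}
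For $S\subseteq X\times\kappa$ let $W_S$ be the subgroup generated by $S$. Sending the other generators to $1$ defines a retraction $r_S\colon W\to W_S$, and shows that $W_S$ is presented by the relations involving only $S$. So (W1) and (W2) reduce to statements about finitely generated right-angled Coxeter groups. These are arithmetical, and they hold in ZF by \ref{facts}(v).

Let $\supp(g)$ be the set of letters in a reduced word for $g$. This is well defined by (W2). By (W1) any word can be reduced by deleting letters, so $W_S=\{g:\supp(g)\subseteq S\}$. In particular $\supp(r_S(g))\subseteq\supp(g)$.

\subsection*{The reduced group \cstar-algebra}

\newpar
Let $\lambda$ be the left regular representation of $W$ on $\ell^2(W)$, and let $\cst_r(W)$ be the closed linear span of $\lambda(W)$. The state $\tau(a)=\langle a\delta_1,\delta_1\rangle$ is tracial. It is faithful, because an operator that commutes with right translations and annihilates $\delta_1$ is zero.

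The next lemma adapts a well-known estimate for free groups \cite{Powers,AO}.

\newpar\label{L.norm}
\begin{Lemma}
Let $D=\{v_1,\dots,v_m\}$ consist of $m$ distinct points of one line. Suppose that $g_1,\dots,g_m\in W$ satisfy $\supp(g_j)\cap D=\{v_j\}$. Then for all scalars $c_j$ of modulus one,
\[
\Bigl\|\sum_{j=1}^m c_j\lambda(g_j)\Bigr\|\leq2\sqrt m.
\]
\end{Lemma}

\begin{Proof}
No two points of $D$ are skew. By (W2), the sequence of letters from $D$ in a reduced word for $h$ therefore depends only on $h$. Let $T_j$ be the set of $h$ for which this sequence is nonempty and begins with $v_j$. The sets $T_j$ are pairwise disjoint.

We claim that if $\supp(g)\cap D=\{v_j\}$ and $h\notin T_j$, then $gh\in T_j$. The proof is by induction on the length of $g$. Let $u$ and $w$ be reduced words for $g$ and $h$. If $uw$ is reduced, the claim is clear. Otherwise $uw$ has a segment $vyv$ as in (W1), which must begin in $u$ and end in $w$. After interchanges we may assume $u=u'v$ and $w=vw'$. If $v\in D$, then $v=v_j$ because $v$ occurs in $u$, and this gives $h\in T_j$. So $v\notin D$. The elements represented by the reduced words $u'$ and $w'$ then satisfy the hypotheses of the claim, and their product is $gh$. The inductive hypothesis applies.

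Let $P_j$ be the projection onto $\ell^2(T_j)$. The claim says that $(1-P_j)\lambda(g_j)(1-P_j)=0$. Hence
\[
\sum_jc_j\lambda(g_j)=\sum_jP_j\,c_j\lambda(g_j)+\sum_jc_j(1-P_j)\lambda(g_j)P_j.
\]
For any contractions $Y_j$ we have $\|\sum_jP_jY_j\xi\|^2=\sum_j\|P_jY_j\xi\|^2\leq m\|\xi\|^2$. Apply this to the first sum on the right and to the adjoint of the second.
\end{Proof}

Simplicity of $\cst_r(W)$ now follows by the averaging method of Powers \cite{Powers}. For finitely generated Coxeter groups, results of this kind are in \cite{Fendler}.

\newpar\label{P.simple}
\begin{Proposition}
The algebra $\cst_r(W(X,\kappa))$ is simple, and $\tau$ is its only tracial state.
\end{Proposition}

\begin{Proof}
Fix a finite $E\subseteq W\setminus\{1\}$ and $m\geq1$. Let $x_1,\dots,x_k$ be the distinct first coordinates of the points of $\bigcup_{g\in E}\supp(g)$. Choose distinct ordinals $\alpha_{j,l}<\kappa$, for $1\leq j\leq m$ and $1\leq l\leq k$, which are not second coordinates of any of these points. Put
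\[
t_j=(x_1,\alpha_{j,1})\cdots(x_k,\alpha_{j,k})\in W.
\]

Given $g\in E$, fix $l$ such that $\supp(g)$ meets the row of $x_l$, and let $v_j=(x_l,\alpha_{j,l})$. Clearly $v_i\notin\supp(t_jgt_j^{-1})$ for $i\neq j$. The retraction associated with $\supp(g)\cup\{v_j\}$ sends $t_jgt_j^{-1}$ to $v_jgv_j$. A reduced word $u$ for $g$ omits $v_j$ and has a letter not skew to $v_j$, so $v_juv_j$ is reduced by (W1). Therefore $v_j\in\supp(t_jgt_j^{-1})$. Lemma~\ref{L.norm} gives
\[
\Bigl\|\frac1m\sum_j\lambda(t_jgt_j^{-1})\Bigr\|\leq\frac2{\sqrt m}\qquad(g\in E).
\]

By linearity and density, for every $a\in\cst_r(W)$ the scalar $\tau(a)1$ is in the closed convex hull of the unitary conjugates of $a$. So every tracial state equals $\tau$. If $a\neq0$ lies in a closed ideal, then the ideal contains the invertible element $\tau(a^*a)1$.
\end{Proof}

\section{Pure states and irreducible representations}

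\newpar
Bell and Fremlin \cite{BellF} proved that AC follows if the dual unit ball of every normed space has an extreme point. State spaces of \cstar-algebras are much more special convex sets. For commutative algebras, BPI already provides extreme points (\ref{P.BPI}). The example in \cite[\S3.1]{BF} shows that the existence of pure states implies Choice for countable families of finite sets. We show that it implies all of AC.

\newpar
\begin{Definition}
Let $X$ be a nonempty set. A unital \cstar-algebra is \emph{$X$-generated} if, for some ordinal $\kappa$, it is generated by a family indexed by $X\times\kappa$.
\end{Definition}

Separable unital \cstar-algebras are $X$-generated for every $X$.

\newpar\label{T.local}
\begin{Theorem}
For a nonempty set $X$ the following are equivalent.
\begin{enumerate}
\item $X$ can be well-ordered.
\item If $A$ is $X$-generated and $a\in A$, then some pure state $\varphi$ of $A$ satisfies $\varphi(a^*a)=\|a\|^2$.
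\item Every $X$-generated \cstar-algebra has a faithful representation that is a direct sum of irreducible representations.
\item Every representable $X$-generated \cstar-algebra has a pure state.
\end{enumerate}
\end{Theorem}

\newpar\label{T.AC}
\begin{Theorem}
The following are equivalent.
\begin{enumerate}
\item The Axiom of Choice.
\item Every unital \cstar-algebra has a pure state.
\item Every unital \cstar-algebra has an irreducible representation.
\item Every simple reduced group \cstar-algebra of a discrete group, with a unique tracial state, has a pure state.
\end{enumerate}
\end{Theorem}

The proofs are completed in \ref{Pf.local} and \ref{Pf.AC}.

\subsection*{Existence of pure states}

\newpar
The extension from separable algebras to algebras with a well-orderable dense set is indicated in \cite[\S2.2]{BF}, where the Krein--Milman theorem is obtained by absoluteness. We give a direct proof. It is the classical lexicographic maximization, phrased with sublinear functionals so that no compactness is needed.

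\newpar\label{P.WO}
\begin{Proposition}
Suppose that a unital \cstar-algebra $A$ has a well-orderable dense subset, and let $a\in A$. Then $\varphi(a^*a)=\|a\|^2$ for some pure state $\varphi$.
\end{Proposition}

\begin{Proof}
Let $(h_\beta)_{\beta<\mu}$ be dense in $A_\sa$, with $h_0=a^*a$. Define a decreasing sequence of functionals $p_\beta$ on $A_\sa$, for $\beta\leq\mu$, by
\[
p_0(h)=\max\sigma(h),\qquad
p_{\beta+1}(h)=\inf_{t\geq0}\bigl(p_\beta(h+th_\beta)-tp_\beta(h_\beta)\bigr),
\]
taking pointwise infima at limit ordinals. By induction, each $p_\beta$ is sublinear and satisfies $-p_0(-h)\leq p_\beta(h)\leq p_0(h)$. In particular it is $1$-Lipschitz.

Let $K_\beta$ be the set of real-linear functionals dominated by $p_\beta$. Then $K_0$ is $\sfS(A)$, restricted to $A_\sa$. Taking $t=1$ shows that $p_{\beta+1}(-h_\beta)\leq-p_\beta(h_\beta)$. From this and the definition of $p_{\beta+1}$ we get
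\[
K_{\beta+1}=\{f\in K_\beta:f(h_\beta)=p_\beta(h_\beta)\}.
\]
This is a face of $K_\beta$. At a limit ordinal, $K_\beta$ is the intersection of its predecessors. So every $K_\beta$ is a possibly empty face of $K_0$.

We have $0\leq p_\mu(h_\beta)+p_\mu(-h_\beta)\leq0$ for all $\beta<\mu$. By continuity $p_\mu$ is odd, and an odd sublinear functional is linear. Thus $K_\mu=\{p_\mu\}$, and $p_\mu$ defines a pure state. It lies in $K_1$, so its value at $a^*a$ is $\|a\|^2$.
\end{Proof}

\subsection*{A simple, concretely represented \cstar-algebra with no irreducible representations}

\newpar
Let $W=W(X,\kappa)$ and let $\varphi$ be a state on $\cst_r(W)$. For $n\geq1$ put
\[
S_n=\bigcup\bigl\{\supp(g):g\in W,\ |\supp(g)|\leq n,\ |\varphi(\lambda(g))|\geq1/n\bigr\},
\]
and let $S=\bigcup_nS_n$. These sets are defined from $\varphi$ without any choices, and $\varphi(\lambda(g))=0$ whenever $g\notin W_S$. The next two lemmas say that each $S_n$ is thin, and that $S$ is large when $\varphi$ is pure.

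\newpar\label{L.thin}
\begin{Lemma}
Every line contains fewer than $8n^3$ points of $S_n$.
\end{Lemma}

\begin{Proof}
Let $v_1,\dots,v_N$ be distinct points of $S_n$ on one line. Making finitely many choices, fix $g_j$ with $v_j\in\supp(g_j)$, $|\supp(g_j)|\leq n$, and $|\varphi(\lambda(g_j))|\geq1/n$.

Join distinct indices $i$ and $j$ if $v_i\in\supp(g_j)$ or $v_j\in\supp(g_i)$. Any $r$ indices span at most $(n-1)r$ edges, so one of them has at most $2n-2$ neighbours among the others. Select such an index, remove it and its neighbours, and repeat. This produces a set $J$ of $m\geq N/(2n-1)$ indices, no two of which are joined.

Lemma~\ref{L.norm} applies to the $v_j$ and $g_j$ with $j\in J$. For suitable $c_j$ of modulus one we obtain
\[
\frac mn\leq\sum_{j\in J}|\varphi(\lambda(g_j))|=\varphi\Bigl(\sum_{j\in J}c_j\lambda(g_j)\Bigr)\leq2\sqrt m.
\]
Hence $m\leq4n^2$, and $N\leq4n^2(2n-1)<8n^3$.
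\end{Proof}

The idea of the second lemma is familiar from induced representations: an element outside a subgroup that centralizes it gives a nontrivial intertwiner (cf.\ \cite{Mackey}).

\newpar\label{L.large}
\begin{Lemma}
If $\varphi$ is pure, then $S$ meets every row or $S$ meets every column.
\end{Lemma}

\begin{Proof}
Suppose that $S$ misses both the row of $x$ and the column of $\alpha$. Let $v=(x,\alpha)$ and $u=\lambda(v)$. Since $v\notin W_S$, we have $\varphi(u)=0$.

The point $v$ is skew to every point of $S$. So conjugation by $v$ fixes $W_S$ pointwise, and therefore maps $W\setminus W_S$ onto itself. As $\varphi\circ\lambda$ vanishes on the latter set, $\varphi(u\lambda(g)u)=\varphi(\lambda(g))$ for all $g\in W$. Thus $\varphi(uau)=\varphi(a)$ for all $a\in\cst_r(W)$.

The projections $q_\pm=(1\pm u)/2$ satisfy $\varphi(q_\pm)=1/2$. Hence $\varphi_\pm(a)=2\varphi(q_\pm aq_\pm)$ are states, and
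\[
\tfrac12\bigl(\varphi_+(a)+\varphi_-(a)\bigr)=\tfrac12\varphi(a+uau)=\varphi(a).
\]
Since $\varphi_\pm(u)=\pm1$, the state $\varphi$ is not pure.
\end{Proof}

We write $\Fin(X)$ for the set of finite subsets of $X$. An ordinal $\kappa$ as in the next statement exists by \ref{choice}(i), and it is necessarily infinite.

\newpar\label{P.finite-to-one}
\begin{Proposition}
Let $\kappa$ be an ordinal that does not inject into $\bbN\times\Fin(X)\times\bbN$. If $\cst_r(W(X,\kappa))$ has a pure state, then there is a finite-to-one function from $X$ into $\bbN\times\kappa$.
\end{Proposition}

\begin{Proof}
Fix a pure state, and form the sets $S_n$ and $S$.

Suppose that $S$ meets every column. For $\alpha<\kappa$ let $n(\alpha)$ be the least $n$ such that $S_n$ meets the column of $\alpha$, and let
\[
F(\alpha)=\{x\in X:(x,\alpha)\in S_{n(\alpha)}\}.
\]
This set is nonempty, and it is finite by Lemma~\ref{L.thin}. The map $\alpha\mapsto(n(\alpha),F(\alpha))$ has finite fibres. Indeed, if $x\in F$, then every $\alpha$ in the fibre over $(n,F)$ satisfies $(x,\alpha)\in S_n$, and Lemma~\ref{L.thin} applies to the row of $x$. Let $k(\alpha)$ be the number of ordinals below $\alpha$ in the same fibre. Then $\alpha\mapsto(n(\alpha),F(\alpha),k(\alpha))$ is injective, contrary to the assumption on $\kappa$.

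By Lemma~\ref{L.large}, $S$ meets every row. Send $x\in X$ to the lexicographically least $(n,\alpha)$ such that $(x,\alpha)\in S_n$. The fibre over $(n,\alpha)$ is finite by Lemma~\ref{L.thin}, applied to the column of $\alpha$.
\end{Proof}

\newpar\label{C.example}
\begin{Corollary}
Suppose that $X$ can be linearly ordered but not well-ordered, and let $\kappa$ be as in Proposition~\ref{P.finite-to-one}. Then $\cst_r(W(X,\kappa))$ is simple and has a unique tracial state, but it has no pure states and no irreducible representations.
\end{Corollary}

\begin{Proof}
Given a finite-to-one map from $X$ into a well-ordered set, order $X$ first by the value of the map and then by a fixed linear order. This is a well-ordering, so no such map exists. Now use \ref{P.finite-to-one}, \ref{RN}, and \ref{P.simple}.
\end{Proof}

\newpar\label{Pf.local}
We turn to the proof of Theorem~\ref{T.local}. Its last step uses a variant of the commutative algebra of \cite[\S3.1]{BF}.

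\begin{Proof}
Assume (1). The *-polynomials over $\mathbb Q+i\mathbb Q$ in a generating family indexed by $X\times\kappa$ form a well-orderable dense set, so Proposition~\ref{P.WO} gives (2). For (2)$\Rightarrow$(3), take the direct sum of the GNS representations of all pure states. The implication (3)$\Rightarrow$(4) is in \ref{RN}.

Assume (4). The algebras $\cst_r(W(X,\kappa))$ are representable and $X$-generated. By Proposition~\ref{P.finite-to-one}, we can write $X=\bigsqcup_{\beta<\mu}X_\beta$, where $\mu$ is an ordinal and each $X_\beta$ is finite and nonempty.

Let $E_\beta$ be the set of bijections from $X_\beta$ onto $\{0,\dots,|X_\beta|-1\}$. For finite $F\subseteq\mu$, let $C_F$ be the algebra of functions on the finite set $\prod_{\beta\in F}E_\beta$. The coordinate projections induce isometric unital inclusions between these algebras. Let $C$ be the completion of their direct limit. The uniform probability measures define a state on $C$ that is faithful on each $C_F$. Its GNS representation is isometric on each $C_F$, hence on $C$.

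For $x\in X_\beta$ and $j\in\bbN$, let $p_{x,j}\in C_{\{\beta\}}$ be the indicator function of $\{e\in E_\beta:e(x)=j\}$. These projections generate $C$, so by (4) there is a pure state $\varphi$ on $C$. It takes only the values $0$ and $1$ on projections. For if $0<\varphi(p)<1$, then $\varphi$ is a proper convex combination of the normalizations of $\varphi(p\,\cdot)$ and $\varphi((1-p)\,\cdot)$.

Since $\sum_jp_{x,j}=1$, with only finitely many nonzero terms, there is a unique $j(x)$ with $\varphi(p_{x,j(x)})=1$. For distinct $x,y\in X_\beta$ we have $p_{x,j}p_{y,j}=0$, so $j(x)\neq j(y)$. Sending $x\in X_\beta$ to $(\beta,j(x))$ therefore injects $X$ into $\mu\times\bbN$. This proves (1).
\end{Proof}

\newpar\label{Pf.AC}
Theorem~\ref{T.AC} follows as well.

\begin{Proof}
Proposition~\ref{P.WO} gives (1)$\Rightarrow$(2). Statements (2) and (3) are equivalent by \ref{RN}, and (4) is a special case of (2). If AC fails, then by \ref{choice}(ii) some linearly ordered set cannot be well-ordered, and Corollary~\ref{C.example} refutes (4).
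\end{Proof}

\newpar
The argument depends on the nonamenability of $W$, through Lemma~\ref{L.norm}. We do not know whether the existence of pure states on all unital nuclear \cstar-algebras implies AC.

\section{Nuclearity and completely positive approximation}

\newpar
As in \cite[\S6.2]{BF}, we call $A$ \emph{nuclear} if $A\odot B$ carries exactly one \cstar-norm for every \cstar-algebra $B$. We say that $A$ has \emph{CPAP} if, for all finite $F\subseteq A$ and $\varepsilon>0$, there are completely positive contractions $\varphi\colon A\to M_n$ and $\psi\colon M_n\to A$ with $\|\psi\varphi(a)-a\|<\varepsilon$ for $a\in F$. In ZFC the two properties are equivalent, by a theorem of Choi and Effros \cite{CE} and Kirchberg \cite{Kir}.

\newpar\label{cutdown}
Given $F$ and $\varepsilon$, there is a positive contraction $e\in A$ with $\|eae-a\|<\varepsilon$ for $a\in F$. Take $e=h(h+\delta)^{-1}$, where $h=\sum_{a\in F}(a^*a+aa^*)$ and $\delta>0$ is small.

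The definition of CPAP in \cite{BF} does not require contractions, but this makes no difference. Suppose that $\varphi,\psi$ are completely positive and $\psi\varphi$ is within $\varepsilon$ of the identity on $eFe\cup\{e^2\}$. Put $d=\varphi(e^2)$ and invert $d$ on its support. Then $d^{-1/2}\varphi(e\cdot e)d^{-1/2}$ and $(1+\varepsilon)^{-1}\psi(d^{1/2}\cdot d^{1/2})$ are completely positive contractions, with composition $(1+\varepsilon)^{-1}\psi\varphi(e\cdot e)$.

\newpar\label{T.CPAP}
\begin{Theorem}
A \cstar-algebra has CPAP if and only if it is nuclear and representable. In particular, a separable \cstar-algebra is nuclear if and only if it has CPAP.
\end{Theorem}

The two implications are proved in \ref{Pf.easy} and \ref{Pf.hard}. The second sentence follows from the first by \ref{facts}(iii).

\subsection*{Tensor norms and absoluteness}

\newpar\label{L.tensor}
\begin{Lemma}
Let $\gamma$ and $\gamma'$ be \cstar-norms on $A\odot B$.
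\begin{enumerate}
\item $\gamma(a\otimes b)\leq\|a\|\|b\|$ for all $a\in A$ and $b\in B$.
\item If $A$ and $B$ are separable, and $\varphi\colon A\to M_n$ and $\psi\colon M_n\to A$ are completely positive contractions, then $\gamma((\psi\varphi\otimes\id)(x))\leq\gamma'(x)$ for all $x\in A\odot B$.
\item If $A$ and $B$ are separable and $A$ is commutative, then $\gamma=\gamma'$.
\end{enumerate}
\end{Lemma}

\begin{Proof}
(1) By the \cstar-identity we may assume that $a$ and $b$ are positive contractions. Let $y=a\otimes b$. Then $y-y^2=(a-a^2)\otimes b+a^2\otimes(b-b^2)$ is a sum of two squares of self-adjoint elements. So the spectrum of $y$ in the completion lies in $[0,1]$.

(2) and (3). Both are standard in ZFC \cite[Chapter~3]{BO}. Statement (3) is the nuclearity of commutative algebras, and (2) is the chain
\[
\gamma((\psi\varphi\otimes\id)(x))\leq\|(\psi\varphi\otimes\id)(x)\|_{\max}
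\leq\|(\varphi\otimes\id)(x)\|_{M_n(B)}\leq\|x\|_{\min}\leq\gamma'(x).
\]
To transfer them to ZF, code $A$ and $B$ by countable dense *-subalgebras over $\mathbb Q+i\mathbb Q$. By (1), the norms $\gamma,\gamma'$ are determined by their values on sums of elementary tensors from these subalgebras. Thus one real codes $A,B,\gamma,\gamma',\varphi,\psi$.

It is an arithmetical condition on a real that it codes two \cstar-algebras, two \cstar-seminorms satisfying (1), and two completely positive contractions. So is commutativity of $A$. The seminorm $\gamma$ is a norm when $\gamma(\sum_j a_j\otimes b_j)>0$ for all linearly independent $a_1,\dots,a_k$ and all $b_1,\dots,b_k$ not all zero. This condition is $\Pi^1_1$. By continuity, the conclusions need only be checked on countably many tensors, so they are arithmetical. Hence (2) and (3) are $\Pi^1_2$ sentences, and \ref{facts}(v) applies.
\end{Proof}

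\newpar\label{Pf.easy}
We first show that an algebra $A$ with CPAP is representable and nuclear.

\begin{Proof}
If $\|\psi\varphi(a^*a)-a^*a\|<\varepsilon$, then $\|\varphi(a^*a)\|>\|a\|^2-\varepsilon$. Composing $\varphi$ with vector states of $M_n$ and normalizing, we see that the states of $A$ determine its norm. By \ref{facts}(iii) we may assume $A\subseteq\cB(\cH)$.

Let $B$ be any \cstar-algebra, and let $x=\sum_ja_j\otimes b_j\in A\odot B$. Take a separable \cstar-subalgebra $B_0$ containing the $b_j$, and represent it faithfully on a Hilbert space $\cK$. The norm of $x$ on $\cH\otimes\cK$ is the supremum of
\[
\Bigl\|\sum_jV^*a_jV\otimes b_j\Bigr\|_{M_n(B_0)}
\]
over all $n$ and all isometries $V\colon\bbC^n\to\cH$. By \ref{facts}(ii) this depends neither on the representation of $B_0$ nor on $B_0$. It therefore defines a \cstar-norm on $A\odot B$.

Now let $\gamma,\gamma'$ be any two \cstar-norms. Take $\varphi,\psi$ as in the definition of CPAP for the $a_j$ and $\varepsilon$. Apply Lemma~\ref{L.tensor} to $B_0$ and to the separable algebra generated by the $a_j$ and $\psi(M_n)$. This gives $\gamma(x)\leq\gamma'(x)+\varepsilon\sum_j\|b_j\|$. Letting $\varepsilon\to0$ and using symmetry, we get $\gamma=\gamma'$.
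\end{Proof}

\subsection*{Constructing the approximations}

\newpar
The converse uses the standard duality between matrix factorizations and positive tensors \cite{CE,Kir}. In avoiding the second dual it is close to the proof of Han and Paulsen \cite{HP}. Without Choice we cannot apply the Hahn--Banach theorem in $A$, and the usual closing-off argument for finding separable nuclear subalgebras is unavailable (see \cite[\S6.3]{BF}). We separate inside each finitely generated subalgebra instead, and use all of the separating functionals at once.

\newpar\label{P.unital}
\begin{Proposition}
Let $A\subseteq\cB(\cH)$ be a \cstar-algebra containing $1_\cH$. Suppose that for every \cstar-algebra $B\subseteq\cB(\cK)$ containing $1_\cK$, every \cstar-seminorm on $A\odot B$ is dominated by the operator norm on $\cH\otimes\cK$. Then $A$ has CPAP.
\end{Proposition}

\begin{Proof}
It suffices to approximate the identity map on the span of linearly independent self-adjoint elements $a_0=1,a_1,\dots,a_k$. Let $R\subseteq\bbR^k$ be the convex hull of the points $(\langle a_i\xi,\xi\rangle)_{i=1}^k$, for unit vectors $\xi$. By independence, $R$ lies in no affine hyperplane, so it has nonempty interior. After adding scalars to $a_1,\dots,a_k$ and rescaling them, we may assume $[-1,1]^k\subseteq R$.

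Let $G$ range over the finite subsets of $A$ that contain all the $a_i$, and put $A_G=\cst(G)$. Let $\Theta_G$ be the convex cone of finite sums of maps from $A$ to $A_G$ of the form
\begin{equation}\label{eq.theta}
a\mapsto\sum_{r,s=1}^n\langle a\xi_s,\xi_r\rangle\,c_r^*c_s,
\end{equation}
where $\xi_1,\dots,\xi_n\in\cH$ are orthonormal and $c_1,\dots,c_n\in A_G$.

Each $\theta\in\Theta_G$ factors as $\psi\varphi$. Here $\varphi\colon A\to M_N$ is a direct sum of compressions, hence unital and completely positive, and $\psi\colon M_N\to A$ is completely positive. Suppose that $\max_i\|\theta(a_i)-a_i\|<\varepsilon$. Then $\|\psi\|=\|\theta(1)\|<1+\varepsilon$. So $\varphi$ and $(1+\varepsilon)^{-1}\psi$ are contractions, and their composition moves $a_i$ by at most $\varepsilon(1+\|a_i\|)$.

It is therefore enough to find such $G$ and $\theta$ for every $\varepsilon>0$. Assume that for some $\varepsilon$ there are none.

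Let $I_G$ be the set of tuples $f=(f_0,\dots,f_k)$ of hermitian functionals on $A_G$ such that $f_0$ is a state, $-f_0\leq f_i\leq f_0$ for all $i$, and
\begin{equation}\label{eq.f}
\sum_{i=0}^kf_i(\theta(a_i))\geq0\quad(\theta\in\Theta_G),\qquad\qquad
\sum_{i=0}^kf_i(a_i)\leq-\varepsilon.
\end{equation}
We check that $I_G\neq\emptyset$. Give the separable space $((A_G)_\sa)^{k+1}$ the maximum norm. The cone $\{(\theta(a_i))_i:\theta\in\Theta_G\}$ misses the open $\varepsilon$-ball about $(a_i)_i$. By \ref{facts}(iv) there is a nonzero $f$ that is nonnegative on the cone and satisfies
\[
\sum_if_i(a_i)\leq-\varepsilon\sum_i\|f_i\|.
\]
The case $n=1$ of \eqref{eq.theta} shows that $f_0+\sum_{i\geq1}t_if_i$ is positive for every $(t_i)\in R$. Hence $-f_0\leq f_i\leq f_0$, and in particular $f_0$ is positive and nonzero. Dividing $f$ by $f_0(1)$ gives an element of $I_G$.

For $f\in I_G$ let $(\pi_f,\cK_f,\zeta_f)$ be the GNS triple of $f_0$. Let $b_i^f\in\pi_f(A_G)'$ be the contraction associated with $f_i$ in \ref{RN}. Taking direct sums over the set of \emph{all} pairs $(G,f)$ with $f\in I_G$, put
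\[
\cK=\bigoplus\cK_f,\qquad b_i=\bigoplus b_i^f,\qquad
B=\cst(b_0,\dots,b_k),\qquad z=\sum_{i=0}^ka_i\otimes b_i.
\]
Note that $b_0=1$.

Consider a vector $\eta=\sum_s\xi_s\otimes\pi_f(c_s)\zeta_f$, with the $\xi_s$ orthonormal and $c_s\in A_G$. If $\theta$ is the map \eqref{eq.theta}, then
\[
\langle z\eta,\eta\rangle=\sum_i\sum_{r,s}\langle a_i\xi_s,\xi_r\rangle f_i(c_r^*c_s)=\sum_if_i(\theta(a_i))\geq0.
\]
These vectors are dense in $\cH\otimes\cK_f$, so $z$ is a positive operator on $\cH\otimes\cK$. With $t=\|z\|$, we have $\|t1-z\|\leq t$.

On the other hand, $\rho_f(c\otimes b)=\pi_f(c)\,b|_{\cK_f}$ defines a *-homomorphism from $A_G\odot B$ to $\cB(\cK_f)$. Each $x\in A\odot B$ belongs to $A_G\odot B$ for all large $G$. Define
\[
\gamma(x)=\limsup_G\ \sup_{f\in I_G}\|\rho_f(x)\|,
\]
where the sets $G$ are directed by inclusion. This is finite, since $\|\rho_f(c\otimes b)\|\leq\|c\|\|b\|$, and it is a \cstar-seminorm on $A\odot B$. By \eqref{eq.f},
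\[
\langle\rho_f(t1-z)\zeta_f,\zeta_f\rangle=t-\sum_if_i(a_i)\geq t+\varepsilon.
\]
As every $I_G$ is nonempty, $\gamma(t1-z)\geq t+\varepsilon>\|t1-z\|$. This contradicts the hypothesis.
\end{Proof}

\newpar\label{Pf.hard}
To finish the proof of Theorem~\ref{T.CPAP}, we show that a nuclear representable algebra $A$ has CPAP.

\begin{Proof}
Represent $A$ faithfully on $\cH$. After adding a one-dimensional summand, we may assume that $A$ annihilates a unit vector $\xi_0$. Let $\tilde A=A+\bbC1_\cH$. We verify the hypothesis of Proposition~\ref{P.unital} for $\tilde A$.

Let $B\subseteq\cB(\cK)$ contain $1_\cK$, and let $\gamma$ be a \cstar-seminorm on $\tilde A\odot B$. Replace $\gamma$ by its maximum with the operator norm, and let $D$ be the completion. The inclusion of $\tilde A\odot B$ extends to a *-homomorphism $q\colon D\to\cB(\cH\otimes\cK)$. Since $A$ is nuclear, $q$ is isometric on the closure $J$ of $A\odot B$.

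Restricting $q(d)$ to $\xi_0\otimes\cK$ defines a *-homomorphism $\chi\colon D\to B$. We have $d-1\otimes\chi(d)\in J$ for $d\in\tilde A\odot B$, and by continuity for all $d\in D$. If $q(d)=0$, then $\chi(d)=0$, so $d\in J$ and hence $d=0$. Thus $q$ is injective, and therefore isometric, as required.

So $\tilde A$ has CPAP. Given a finite $F\subseteq A$ and $\varepsilon>0$, take the corresponding maps $\varphi,\psi$ for $\tilde A$, and take $e\in A$ as in \ref{cutdown}. The maps $\varphi|_A$ and $e\psi(\cdot)e\colon M_n\to A$ are completely positive contractions. Their composition is within $2\varepsilon$ of the identity on $F$.
\end{Proof}

\section{Applications}

\subsection*{The strength of the Choi--Effros--Kirchberg theorem}

\newpar
In \cite[\S6.2]{BF}, the set of codes of separable nuclear \cstar-algebras is shown in ZF to be coanalytic, and the set of codes of those with CPAP to be Borel. By Theorem~\ref{T.CPAP} these sets coincide. For the same reason, the two versions of the UCT problem considered there are equivalent in ZF.

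For arbitrary algebras we have the following. The new item is (3). The equivalence of the others is a direct consequence of Luxemburg's theorem \ref{choice}(iii).

\newpar\label{C.HB}
\begin{Corollary}
The following are equivalent.
\begin{enumerate}
\item HB.
\item Every \cstar-algebra is representable.
\item Every nuclear \cstar-algebra has CPAP.
\item Every unital commutative \cstar-algebra has a state.
\end{enumerate}
\end{Corollary}

\begin{Proof}
Under HB, states determine the norm by the usual extension argument, so (2) follows from \ref{facts}(iii). Theorem~\ref{T.CPAP} gives (2)$\Rightarrow$(3).

Let $A$ be commutative and $B$ arbitrary. For separable \cstar-subalgebras $A_0\subseteq A$ and $B_0\subseteq B$, there is a \cstar-norm on $A_0\odot B_0$ by \ref{facts}(iii), and it is unique by Lemma~\ref{L.tensor}(3). By uniqueness these norms are compatible, and they define the only \cstar-norm on $A\odot B$. So $A$ is nuclear. Under (3) it has CPAP and is therefore representable, which gives (4).

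Finally, let $\mathfrak B$ be a nontrivial Boolean algebra. To each finite subalgebra associate the algebra of complex functions on its set of atoms. The completion of the direct limit is a unital commutative \cstar-algebra, and $\mathfrak B$ embeds in its Boolean algebra of projections. A state restricts to a finitely additive probability measure on $\mathfrak B$. So (4) implies (1) by \ref{choice}(iii).
\end{Proof}

\subsection*{The commutative case}

\newpar
Besides lacking pure states, the algebra of \cite[\S3.1]{BF} is not of the form $C(Z)$ and has a noncompact state space. For comparison with Theorem~\ref{T.AC}, we record the exact hypothesis for these two features. Part (1) below is well known, and part (2) is a translation of \ref{choice}(iv).

\newpar\label{P.BPI}
\begin{Proposition}
\begin{enumerate}
\item If BPI holds, then every unital \cstar-algebra has a compact state space, and every unital commutative \cstar-algebra is isomorphic to $C(Z)$ for a compact Hausdorff space $Z$.
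\item If BPI fails, then some representable unital commutative \cstar-algebra has neither property.
\end{enumerate}
\end{Proposition}

\begin{Proof}
(1) Compactness follows from the Banach--Alaoglu theorem. Let $A$ be unital and commutative, and fix $a\in A$. For a finite set $G\ni a$, consider the states $\varphi$ that are multiplicative on $\cst(G,1)$ and satisfy $|\varphi(a)|=\|a\|$. They form a closed set, which is nonempty by \ref{facts}(iii) and HB. By compactness these sets have a common point. So the Gelfand transform is an isometry into $C(Z)$, where $Z$ is the compact space of characters. It is onto by the Stone--Weierstrass theorem.

(2) Take $I$ such that $\Omega=\{0,1\}^I$ is not compact. Let $A\subseteq\cB(\ell^2(\Omega))$ be generated by $1$ and the operators $p_i$ of multiplication by the coordinate functions.

Suppose $A\cong C(Z)$ with $Z$ compact. The map $z\mapsto(p_i(z))_{i\in I}$ from $Z$ to $\Omega$ is continuous. Its range is dense, because every nonempty basic clopen set gives a nonzero projection in $A$. Compact subsets of Hausdorff spaces are closed in ZF, so the map is onto. Then $\Omega$ is compact, a contradiction.

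The states with $\varphi(p_i)\in\{0,1\}$ for all $i$ form a closed subset of $\sfS(A)$. The continuous map $\varphi\mapsto(\varphi(p_i))_{i\in I}$ sends this set onto $\Omega$, as the vector states of the standard basis show. So $\sfS(A)$ is not compact either.
\end{Proof}

\newpar
Thus the existence of faithful representations is equivalent to HB, the commutative Gelfand--Naimark theorem to BPI, and the existence of irreducible representations to AC. If ZF is consistent, these three principles are distinct \cite{Pincus,HL}.

In the model of Halpern and L\'evy \cite{HL}, BPI holds and $\bbR$ cannot be well-ordered. That model has no Russell set. Both Gelfand--Naimark theorems and the Choi--Effros--Kirchberg theorem hold there for all \cstar-algebras. Nevertheless, by Corollary~\ref{C.example}, for large $\kappa$ the state space of $\cst_r(W(\bbR,\kappa))$ is a nonempty compact convex set with no extreme points.

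\begin{thebibliography}{BFK23}

\bibitem[AO76]{AO} C.~A. Akemann and P.~A. Ostrand, \emph{Computing norms in group \cstar-algebras}, Amer. J. Math. 98 (1976), 1015--1047.

\bibitem[BeF72]{BellF} J.~L. Bell and D.~H. Fremlin, \emph{A geometric form of the axiom of choice}, Fund. Math. 77 (1972), 167--170.

\bibitem[BF26]{BF} B.~Blackadar and I.~Farah, \emph{Set-theoretic absoluteness for analysts and separable \cstar-algebras without Choice}, arXiv:2602.15812.

\bibitem[BFK23]{BFK} B.~Blackadar, I.~Farah, and A.~Karagila, \emph{Hilbert spaces without the Countable Axiom of Choice}, arXiv:2304.09602.

\bibitem[BO08]{BO} N.~P. Brown and N.~Ozawa, \emph{\cstar-algebras and finite-dimensional approximations}, Grad. Stud. Math. 88, Amer. Math. Soc., 2008.

\bibitem[CE78]{CE} M.-D. Choi and E.~G. Effros, \emph{Nuclear \cstar-algebras and the approximation property}, Amer. J. Math. 100 (1978), 61--79.

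\bibitem[Dav08]{Davis} M.~W. Davis, \emph{The geometry and topology of Coxeter groups}, Princeton Univ. Press, 2008.

\bibitem[Fen03]{Fendler} G.~Fendler, \emph{Simplicity of the reduced \cstar-algebras of certain Coxeter groups}, Illinois J. Math. 47 (2003), 883--897.

\bibitem[HL71]{HL} J.~D. Halpern and A.~L\'evy, \emph{The Boolean prime ideal theorem does not imply the axiom of choice}, Proc. Sympos. Pure Math. 13, Part I, Amer. Math. Soc., 1971, 83--134.

\bibitem[HP11]{HP} K.~H. Han and V.~I. Paulsen, \emph{An approximation theorem for nuclear operator systems}, J. Funct. Anal. 261 (2011), 999--1009.

\bibitem[Jec73]{Jech} T.~Jech, \emph{The Axiom of Choice}, North-Holland, 1973.

\bibitem[Kir77]{Kir} E.~Kirchberg, \emph{\cstar-nuclearity implies CPAP}, Math. Nachr. 76 (1977), 203--212.

\bibitem[Lux69]{Lux} W.~A.~J. Luxemburg, \emph{Reduced powers of the real number system and equivalents of the Hahn--Banach extension theorem}, in: Applications of Model Theory to Algebra, Analysis, and Probability, Holt, Rinehart and Winston, 1969, 123--137.

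\bibitem[Mac51]{Mackey} G.~W. Mackey, \emph{On induced representations of groups}, Amer. J. Math. 73 (1951), 576--592.

\bibitem[Myc64]{Myc} J.~Mycielski, \emph{Two remarks on Tychonoff's product theorem}, Bull. Acad. Polon. Sci. S\'er. Sci. Math. Astronom. Phys. 12 (1964), 439--441.

\bibitem[Pin74]{Pincus} D.~Pincus, \emph{The strength of the Hahn--Banach theorem}, in: Victoria Symposium on Nonstandard Analysis, Lecture Notes in Math. 369, Springer, 1974, 203--248.

\bibitem[Pow75]{Powers} R.~T. Powers, \emph{Simplicity of the \cstar-algebra associated with the free group on two generators}, Duke Math. J. 42 (1975), 151--156.

\bibitem[Sch97]{Sch} E.~Schechter, \emph{Handbook of analysis and its foundations}, Academic Press, 1997.

\end{thebibliography}
\end{document}
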